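\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Order-preserving isometries without log-monotonicity]{Order-preserving linear isometries without logarithmic monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ and $F$ be symmetrically $\Delta$-normed spaces over semifinite von Neumann algebras, and let $T:E\to F$ be an order-preserving linear isometry. We prove that if $T$ is surjective, then it is a Jordan $*$-isomorphism multiplied by a positive central operator. No further condition on the spaces or on their $\Delta$-norms is needed, which removes the hypotheses of a theorem of Huang, Sukochev and Zanin. For non-surjective $T$, we replace their strict log-monotonicity by strict and absolute monotonicity, dispense with order continuity, and show that on every corner of finite trace $T$ is a normal Jordan $*$-monomorphism followed by a congruence. Examples show that neither monotonicity assumption can be omitted and that the congruence cannot be replaced by a multiplication. In particular, the noncommutative Veksler theorem, recently proved for norms, fails for $p$-norms for every $0<p<1$.
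\end{abstract}

\maketitle

\section{Introduction}

Let $(\cM_1,\tau_1)$ and $(\cM_2,\tau_2)$ be von Neumann algebras with faithful normal semifinite traces, and let $E\subset S(\cM_1,\tau_1)$ and $F\subset S(\cM_2,\tau_2)$ be symmetrically $\Delta$-normed spaces of measurable operators. This class contains the Banach and quasi-Banach symmetric spaces. It also contains spaces which are not locally bounded, such as the algebra of log-integrable operators and the algebra of all $\tau$-measurable operators. A $\Delta$-norm need not be homogeneous, convex or continuous, and the space may have no nonzero continuous functional. The purpose of this paper is to describe order-preserving isometries in this generality. All isometries are complex-linear.

The theorems of Kadison \cite{K51} and Yeadon \cite{Y81} suggest that isometries of such spaces should come from Jordan maps of the underlying algebras. Huang, Sukochev and Zanin \cite[Questions 1.1 and 1.2]{HSZ} asked the following.

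\begin{question}\label{Q}
Let $T:E\to F$ be an order-preserving isometry. Must $T$ be induced by a Jordan $*$-homomorphism? Must it be disjointness preserving, that is, satisfy $T(x)T(y)=0$ for all $x,y\in E_+$ with $xy=0$?
\end{question}

For normed lattices there are two classical answers. By a theorem of Abramovich \cite{A}, a positive surjective isometry always has a positive inverse. By a theorem of Veksler (see the account in \cite[Section 1.3]{FHKX}), a positive isometry into a function space with strictly monotone norm preserves disjointness. Noncommutative results for fully symmetric spaces were obtained in \cite{CMS,SV}. In \cite{HSZ}, it is assumed that $F$ consists of $\tau_2$-compact, locally log-integrable operators and that its $\Delta$-norm is strictly monotone with respect to logarithmic submajorisation (SLM). Under these assumptions, $T(x)=BJ(x)$ on $E\cap\cM_1$, with $B$ positive and $J$ a Jordan $*$-monomorphism, provided that $\|\cdot\|_E$ is order continuous or $T$ is surjective \cite[Corollaries 4.9 and 5.3]{HSZ}.

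Later work on the surjective case concerns Banach spaces or particular families of spaces. De Jager and Conradie \cite{dJC} treated positive surjective isometries of Banach symmetric spaces which preserve finiteness of supports. Surjective isometries of large classes of Banach symmetric spaces, positive or not, are described in \cite{HS,FGuoHS}. Fang, Gao, Huang and Sukochev \cite{FGaoHS} proved a quasi-Banach version of Abramovich's theorem and described the positive surjective isometries of a class of Marcinkiewicz spaces, whose natural quasi-norms need not be log-monotone. For weak $L_p$-spaces see also \cite{WL}, and for two specific $F$-norms see \cite{HKSY,HKY}.

Our first result, Theorem \ref{thm:onto}, settles the surjective case of Question \ref{Q}. \emph{For arbitrary symmetrically $\Delta$-normed spaces $E$ and $F$, every order-preserving isometry of $E$ onto $F$ is an order isomorphism and has the form
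\[
T(x)=BJ(x),\qquad x\in E,
\]
where $J$ is a Jordan $*$-isomorphism of $\cM_1$ onto $\cM_2$ and $B$ is a positive operator affiliated with the centre of $\cM_2$.}

The difficulty is the positivity of $T^{-1}$. Abramovich's argument, as used in \cite{CMS,HSZ,dJC}, iterates the implication
\begin{equation}\label{eq:am}
-a\le y\le a\quad\Longrightarrow\quad \|y\|_F\le\|a\|_F ,
\end{equation}
which fails for general symmetric quasi-norms. We apply that argument to the convexifications of the $\Delta$-norm, a device akin to the Banach envelope used in \cite{FGaoHS}. This gives no information on their common kernel, which may be the whole space. The main new step is a rearrangement argument, Lemma \ref{lem:key}, which bounds the negative part of $T^{-1}(b)$, $b\ge0$, in the \emph{operator} norm. Such a bound is stable under convex combinations, so it gives positivity exactly where convexification fails.

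In the non-surjective case some assumption is necessary, as the isometry $(s,t)\mapsto(s,t,\frac{s+t}2)$ of $\ell_\infty^2$ into $\ell_\infty^3$ shows. Fang, Huang, Kudaybergenov and Xu \cite[Theorem 1.3]{FHKX} recently extended Veksler's theorem to all strictly monotone \emph{norms} on bimodules. We consider strictly monotone $\Delta$-norms satisfying \eqref{eq:am}. These include the strictly monotone symmetric norms and the SLM $\Delta$-norms used in \cite{HSZ}. Our second result, Theorem \ref{thm:into}, states that every order-preserving isometry into such a space satisfies
\[
T(a^{1/2}xa^{1/2})=T(a)^{1/2}\Phi_a(x)T(a)^{1/2},\qquad x\in s(a)\cM_1s(a),
\]
with a normal Jordan $*$-monomorphism $\Phi_a$. For bounded $a\ge0$ with support of finite trace, nothing is assumed about $E$. If $\|\cdot\|_E$ is order continuous or Fatou, then all $a\in E_+$ are allowed, and the formula describes $T$ on the whole of $E$.

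It is natural to hope that strict monotonicity alone gives $T=BJ$, as it does for norms. Our third result, Theorem \ref{thm:ex}, disproves this. For every $0<p<1$ there is a strictly monotone and log-monotone symmetric $p$-norm on $\mathbb M_4$ which admits an order-preserving isometric embedding that does not preserve disjointness. Without \eqref{eq:am}, the congruence formula fails as well. Finally, Example \ref{ex:nonnormal} shows that, without a condition on $E$, an order-preserving isometry need not be normal on all of $E$, even if $F$ is a Banach space with SLM norm.

\section{Preliminaries}

We refer to \cite{Tak} for von Neumann algebras and to \cite{FK,DP} for measurable operators.

\subsection{$\tau$-measurable operators and singular values}
Let $\cM$ be a von Neumann algebra with centre $\cZ(\cM)$ and a faithful normal semifinite trace $\tau$. For $x$ in the algebra $S(\cM,\tau)$ of $\tau$-measurable operators, $s(x)$ and $l(x)$ are its right and left supports. If $x=x^*$, then $e^x$ is its spectral measure and $x_\pm\ge0$ are its positive and negative parts. We put $\cF(\tau)=\{x\in\cM:\tau(s(x))<\infty\}$ and
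\[
d_x(\lambda)=\tau\big(e^{|x|}(\lambda,\infty)\big),\qquad \mu(t;x)=\inf\{\lambda\ge0:d_x(\lambda)\le t\}.
\]
If $x\ge0$ and $p$ is a projection, then $e^{x+p}(\lambda,\infty)\wedge e^x[0,\lambda]\wedge(\one-p)=0$, whence
\begin{equation}\label{eq:rank}
d_{x+p}(\lambda)\le d_x(\lambda)+\tau(p),\qquad\lambda>0.
\end{equation}

We use the following facts about the order (see \cite[Propositions 1 and 2]{DP}). Order bounded increasing nets have suprema, and $x_i\uparrow x$ implies $y^*x_iy\uparrow y^*xy$. Every $x\ge0$ is the supremum of an increasing net in $\cF(\tau)_+$. If $0\le c\le b$, then $c^{1/2}=kb^{1/2}$ for a contraction $k\in s(b)\cM s(b)$, so that
\begin{equation}\label{eq:douglas}
c=kbk^*=b^{1/2}k^*kb^{1/2}.
\end{equation}
Thus an $\cM$-bimodule in $S(\cM,\tau)$ which contains $b$ contains the order interval $[0,b]$, and $x\mapsto b^{1/2}xb^{1/2}$ is an order isomorphism of $s(b)\cM s(b)$ onto the linear span of $[0,b]$.

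Consequently, if $T$ is a positive linear map from an $\cM_1$-bimodule $X\subset S(\cM_1,\tau_1)$ into $S(\cM_2,\tau_2)$ and $a\in X_+$, then
\begin{equation}\label{eq:Phi}
T(a^{1/2}xa^{1/2})=T(a)^{1/2}\Phi_a(x)T(a)^{1/2}
\end{equation}
defines a unique unital positive map $\Phi_a:s(a)\cM_1s(a)\to s(T(a))\cM_2s(T(a))$. It is injective if $T$ is. It is normal if $T$ is \emph{normal}, that is, if $0\le x_i\uparrow x$ implies $T(x_i)\uparrow T(x)$.

\subsection{Symmetrically $\Delta$-normed spaces}
A \emph{$\Delta$-norm} on a complex vector space $E$ is a function $\|\cdot\|:E\to[0,\infty)$ which vanishes exactly at $0$ and satisfies, for some constant $C_E\geq 1$,
\[
\|\alpha x\|\le\|x\|\ \ (|\alpha|\le1),\qquad \lim_{\alpha\to0}\|\alpha x\|=0,\qquad \|x+y\|\le C_E(\|x\|+\|y\|).
\]
It is a \emph{$p$-norm} if it is homogeneous and $\|x+y\|^p\le\|x\|^p+\|y\|^p$. The following observation replaces homogeneity. If $0<t_n\to\infty$ and $K$ is a constant, then, taking $\alpha=1/t_n$, we see that
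\begin{equation}\label{eq:growth}
\|\alpha t_nv\|\le K\|\alpha y\|\ \text{ for all $\alpha>0$ and all $n$}\quad\Longrightarrow\quad v=0 .
\end{equation}

A $\Delta$-normed subspace $E\subset S(\cM,\tau)$ is \emph{symmetrically $\Delta$-normed} if $x\in E$ and $\mu(y)\le\mu(x)$ imply $y\in E$ and $\|y\|\le\|x\|$. As in \cite{HSZ}, the carrier projection is always $\one$, which means that $\cF(\tau)\subset E$ \cite[Proposition 2.3]{HSZ}. Completeness is not assumed. Such a space is an $\cM$-bimodule, $\|uxv\|\le\|x\|$ for contractions $u,v\in\cM$, and $\|x\|=\|x^*\|=\||x|\|$. Its $\Delta$-norm is monotone on $E_+$.

\begin{definition}
A symmetric $\Delta$-norm is called
\begin{itemize}
\item \emph{strictly monotone} if $0\le a\le b$ and $a\ne b$ imply $\|a\|<\|b\|$;
\item \emph{absolutely monotone} if $-a\le y\le a$ implies $\|y\|\le\|a\|$;
\item \emph{order continuous} if $x_i\downarrow0$ implies $\|x_i\|\to0$;
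\item \emph{Fatou} if $0\le x_i\uparrow x\in E$ implies $\|x_i\|\uparrow\|x\|$.
\end{itemize}
\end{definition}

\subsection{Logarithmic submajorisation}
Let $\cM^\Delta$ be the set of those $x$ for which $\mu(t;x)\to0$ as $t\to\infty$ and $\log_+\mu(x)$ is integrable on $(0,1)$. For $x,y\in\cM^\Delta$, write $x\prec\prec_{\log}y$ if $\int_0^t\log\mu(s;x)\,ds\le\int_0^t\log\mu(s;y)\,ds$ for all $t>0$. A symmetric $\Delta$-norm on $F\subset\cM^\Delta$ is \emph{log-monotone} if this relation implies $\|x\|\le\|y\|$. It is \emph{SLM} if, in addition, the inequality is strict whenever $\mu(x)\neq\mu(y)$.

\begin{remark}\label{rem:SLM}
In $\cM^\Delta$, the relation $-a\le y\le a$ implies $y\prec\prec_{\log}a$ \cite[Lemma 4.2]{HSZ}. Hence log-monotone $\Delta$-norms are absolutely monotone. Further, positive $x,y\in\cM^\Delta$ with $\mu(x-y)=\mu(x+y)$ satisfy $xy=0$ \cite[Lemma 4.6]{HSZ}. Applied to $(b\pm a)/2$, this shows that $0\le a\le b\in\cM^\Delta$ and $\mu(a)=\mu(b)$ force $a=b$. Hence SLM $\Delta$-norms on $F\subset\cM^\Delta$ are also strictly monotone. Symmetric norms are always absolutely monotone \cite{Bik}; the argument is recalled in the proof of Lemma \ref{lem:abr}.
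\end{remark}

\subsection{Jordan $*$-homomorphisms}\label{s:jordan}
A linear map $J$ between von Neumann algebras is a \emph{Jordan $*$-homomorphism} if it preserves adjoints and squares. It is then positive and contractive, $J(xyx)=J(x)J(y)J(x)$, and $J(xy)=J(x)J(y)$ for commuting $x,y$. It is a \emph{monomorphism} if injective and an \emph{isomorphism} if bijective. A positive linear map which sends projections to projections preserves their orthogonality, so it is a Jordan $*$-homomorphism by the spectral theorem.

We need two theorems of Kadison \cite{K51,K52}. A unital order isomorphism between von Neumann algebras is a Jordan $*$-isomorphism. For every Jordan $*$-isomorphism $J:\cM_1\to\cM_2$ there is a central projection $w$ such that $J$ is multiplicative on $w\cM_1$ and anti-multiplicative on $(\one-w)\cM_1$. In particular, $J$ extends canonically to a Jordan $*$-isomorphism, and order isomorphism, between the algebras $LS(\cM_1)$ and $LS(\cM_2)$ of locally measurable operators. We denote the extension by $J$ too. Recall that $LS(\cM)$ contains $S(\cM,\tau)$ as a solid $*$-subalgebra, that it contains all self-adjoint operators affiliated with $\cZ(\cM)$, and that its order bounded increasing nets have suprema (see \cite{Y73}).

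The next lemma is a variant of \cite[Lemma 2.18]{HSZ}, which goes back to \cite{Y81}.

\begin{lemma}\label{lem:glue}
Let $e_i\uparrow\one$ be a net of projections in $\cM_1$. Let $J_i:e_i\cM_1e_i\to\cM_2$ be normal Jordan $*$-monomorphisms such that $J_j$ extends $J_i$ for $j\ge i$. Then they have a unique common normal extension $J:\cM_1\to\cM_2$, and $J$ is a Jordan $*$-monomorphism.
\end{lemma}

\begin{proof}
The projections $f_i=J_i(e_i)$ increase to a projection $f$, and $f_iJ_j(e_jxe_j)f_i=J_i(e_ixe_i)$ for $j\ge i$. Taking an ultraweak cluster point, we find a unique $J(x)\in f\cM_2f$ with $f_iJ(x)f_i=J_i(e_ixe_i)$ for all $i$. These identities show that $J$ is linear, positive, normal and injective, and that it extends each $J_i$. For $x=x^*$, the bounded net $e_ixe_i$ tends strongly to $x$. Passing to the limit in $J((e_ixe_i)^2)=(f_iJ(x)f_i)^2$ gives $J(x^2)=J(x)^2$. Uniqueness holds because $\bigcup_ie_i\cM_1e_i$ is ultraweakly dense.
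\end{proof}

From now on, $E\subset S(\cM_1,\tau_1)$ and $F\subset S(\cM_2,\tau_2)$ are symmetrically $\Delta$-normed spaces.

\section{Isometric order isomorphisms}

In this section we describe isometries whose inverse is already known to be positive. We begin with a local statement for sub-bimodules, which will also be used in Section \ref{s:onto} to prove that the inverse is always positive. For Banach symmetric spaces and supports of finite trace, compare \cite[Section 3]{CMS} and \cite[Section 3]{dJC}.

\begin{proposition}\label{prop:local}
Let $X\subset E$ and $Y\subset F$ be sub-bimodules, and let $T:X\to Y$ be a bijective isometry such that $T$ and $T^{-1}$ are positive. Let $e\in X$ be a projection and $f=s(T(e))$. Then $\Phi_e$ is a Jordan $*$-isomorphism of $e\cM_1e$ onto $f\cM_2f$, the operator $T(e)$ is affiliated with $\cZ(f\cM_2f)$, and
\[
T(x)=T(e)\Phi_e(x),\qquad x\in e\cM_1e .
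\]
In particular, $\Phi_e(p)=s(T(p))$ for every projection $p\le e$.
\end{proposition}

\begin{proof}
Put $b=T(e)$. Since $T$ maps $[0,e]$ onto $[0,b]$, the map $\Phi_e$ is a unital order isomorphism, hence a Jordan $*$-isomorphism. Let $u\in f\cM_2f$ be unitary. Splitting $\Phi_e$ into its multiplicative and anti-multiplicative parts, we find unitaries $v_1,v_2\in e\cM_1e$ with $\Phi_e^{-1}(uy)=v_1\Phi_e^{-1}(y)v_2$ for all $y$. Therefore
\begin{equation}\label{eq:inv}
\|b^{1/2}uyb^{1/2}\|_F=\|b^{1/2}yb^{1/2}\|_F,\qquad y\in f\cM_2f.
\end{equation}

Let $f_n=e^b(1/n,n)$, $b_n=bf_n$ and $\cN_n=f_n\cM_2f_n\subset Y$. For a unitary $u\in\cN_n$, put $g=b_n^{1/2}ub_n^{-1/2}\in\cN_n$. Applying \eqref{eq:inv} to $u+f-f_n$ and $b_n^{-1/2}yb_n^{-1/2}$, we obtain
\[
\||g|y\|_F=\|gy\|_F=\|y\|_F,\qquad y\in\cN_n.
\]
If $\lambda>1$ and $q=e^{|g|}(\lambda,\infty)$, it follows that $\|\alpha\lambda^kq\|_F\le\|\alpha|g|^kq\|_F=\|\alpha q\|_F$ for all $\alpha>0$ and $k\geq1$. By \eqref{eq:growth}, $q=0$. Thus $g$ is a contraction. So is $g^{-1}$, which corresponds to $u^*$. Hence $g$ is unitary, which means that $u^*b_nu=b_n$.

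We have shown that $b_n\in\cZ(\cN_n)$. A spectral projection of $b$ lying under $f_m$ therefore commutes with $f_nyf_n$ for all $y\in f\cM_2f$ and $n\ge m$, and so with $y$. Thus $b$ is affiliated with $\cZ(f\cM_2f)$. The remaining assertions follow from \eqref{eq:Phi}.
\end{proof}

\begin{theorem}\label{thm:iso}
Let $T:E\to F$ be a bijective isometry such that $T$ and $T^{-1}$ are positive. Then there is a unique pair consisting of a Jordan $*$-isomorphism $J:\cM_1\to\cM_2$ and an injective positive self-adjoint operator $B$ affiliated with $\cZ(\cM_2)$ such that $T(x)=BJ(x)$ for all $x\in E$. The product is taken in $LS(\cM_2)$.
\end{theorem}

\begin{proof}
Being an order isomorphism, $T$ is normal. Let $e$ run through the $\tau_1$-finite projections and put $f_e=s(T(e))$. By Proposition \ref{prop:local}, the maps $\Phi_e$ and $\Phi_{e'}$, $e\le e'$, agree on the projections of $e\cM_1e$, hence on $e\cM_1e$. Lemma \ref{lem:glue} extends them to a normal Jordan $*$-monomorphism $J$. By normality of $T$, every element of $T(E_+)=F_+$ is supported under $\sup_ef_e$, so $f_e\uparrow\one$. If $y\in\cM_2$ is a contraction, then $f_eyf_e=J(x_e)$ for contractions $x_e$, and $J$ maps any ultraweak cluster point of $(x_e)$ to $y$. Thus $J$ is surjective.

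Let $c_e$ be the central support of $f_e$. The map $w\mapsto wf_e$ is an isomorphism of $\cZ(\cM_2)c_e$ onto $\cZ(f_e\cM_2f_e)$. Hence $T(e)=B_ef_e$ for a unique positive $B_e$ affiliated with $\cZ(\cM_2)c_e$, and $s(B_e)=c_e$. For $e\le e'$ we have $T(e)=T(e')f_e$, so $B_e=B_{e'}c_e$. Since $c_e\uparrow\one$, there is an injective positive $B$ affiliated with $\cZ(\cM_2)$ such that $Bc_e=B_e$ for all $e$. Then $T=BJ(\cdot)$ on $\cF(\tau_1)$.

Given $x\in E_+$, choose $x_i\in\cF(\tau_1)_+$ with $x_i\uparrow x$. The supremum of $(x_i)$ in $LS(\cM_1)$ is dominated by $x$, so it belongs to $E$ and equals $x$. Likewise, $T(x)$ is the supremum of $(T(x_i))$ in $LS(\cM_2)$. Since $BJ(\cdot)$ is an order isomorphism of $LS(\cM_1)$ onto $LS(\cM_2)$, we obtain $T(x)=BJ(x)$. Uniqueness follows from the identities $J(e)=s(T(e))$ and $BJ(e)=T(e)$.
\end{proof}

\section{Order-preserving isometries into $\Delta$-normed spaces}

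Throughout this section, $T:E\to F$ is an order-preserving isometry and $\Phi_a$ is defined by \eqref{eq:Phi}. We first show that strict monotonicity makes order continuity superfluous on $\cF(\tau_1)$.

\begin{proposition}\label{prop:normal}
If $\|\cdot\|_F$ is strictly monotone, then $T$ is normal on $\cF(\tau_1)$. If, in addition, $\|\cdot\|_E$ is order continuous or Fatou, then $T$ is normal on $E$.
\end{proposition}

\begin{proof}
For the first assertion we must show that $\Phi_e$ is normal for each $\tau_1$-finite projection $e$. It suffices to check complete additivity on projections \cite[Corollary III.3.11]{Tak}, and only countable families occur. So let $p_1,p_2,\ldots\le e$ be nonzero mutually orthogonal projections. For $A\subset\mathbb N$, put
\[
p_A=\sum_{k\in A}p_k,\qquad b_A=\sup_nT(p_{A\cap[1,n]})\le T(p_A).
\]
Let $\varphi(t)$ be the supremum of $\|q\|_E$ over all projections $q\le e$ with $\tau_1(q)\le t$. Then $\varphi$ is nondecreasing and $\varphi(\tau_1(q))=\|q\|_E$. If $\varphi$ is continuous at $\tau_1(p_A)$, then
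\[
\|b_A\|_F\ge\sup_n\varphi\big(\tau_1(p_{A\cap[1,n]})\big)=\varphi(\tau_1(p_A))=\|T(p_A)\|_F,
\]
and strict monotonicity gives $b_A=T(p_A)$.

The numbers $\tau_1(p_A)$ form an uncountable set, as one sees from a subsequence of $(\tau_1(p_k))$ in which each term is at most a third of the preceding one. Since $\varphi$ has only countably many discontinuities, we can choose $A$ so that $\varphi$ is continuous at both $\tau_1(p_A)$ and $\tau_1(p_{\mathbb N})-\tau_1(p_A)$. Then $T(p_{\mathbb N})=b_A+b_{\mathbb N\setminus A}=b_{\mathbb N}$, as required.

Now let $0\le x_i\uparrow x\in E$ and $y=\sup_iT(x_i)\le T(x)$. In the order continuous case, $\|T(x)-y\|_F\le\|x-x_i\|_E\to0$. In the Fatou case, $\|y\|_F\ge\sup_i\|x_i\|_E=\|T(x)\|_F$. In both cases $y=T(x)$.
\end{proof}

\begin{lemma}\label{lem:proj}
Assume that $\|\cdot\|_F$ is strictly and absolutely monotone. Let $a\in E_+$, and let $e\le s(a)$ be a projection commuting with $a$.
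\begin{enumerate}
\item[(i)] $\Phi_a(e)$ is a projection. In particular, $\Phi_a$ is a Jordan $*$-monomorphism whenever $a$ is a projection.
\item[(ii)] If $ae$ is an invertible element of $e\cM_1e$, then there is $v\in\cM_2$ with $v^*v=s(T(e))$, $vv^*=\Phi_a(e)$ and $\Phi_a(x)=v\Phi_e(x)v^*$ for all $x\in e\cM_1e$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Put $b=T(a)$, $u=2e-s(a)$ and $k=\Phi_a(u)$. Then $|a^{1/2}ua^{1/2}|=a$ and $-|k|\le k\le|k|\le s(b)$. Hence
\[
\|b\|_F=\|a^{1/2}ua^{1/2}\|_E=\|b^{1/2}kb^{1/2}\|_F\le\|b^{1/2}|k|b^{1/2}\|_F .
\]
As $b^{1/2}|k|b^{1/2}\le b$, strict monotonicity gives $|k|=s(b)$. Thus $\Phi_a(e)=\frac12(s(b)+k)$ is a projection.

(ii). Note that $e\in E$. Put $c_1=\Phi_a(e)b^{1/2}$ and $c_2=\Phi_e(a^{1/2}e)T(e)^{1/2}$. By (i), $\Phi_e$ is a Jordan $*$-homomorphism, and $\Phi_a$ maps $e\cM_1e$ into the corner determined by the projection $\Phi_a(e)$. Therefore
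\begin{equation}\label{eq:c12}
c_1^*\Phi_a(x)c_1=T(a^{1/2}xa^{1/2})=c_2^*\Phi_e(x)c_2,\qquad x\in e\cM_1e.
\end{equation}
Taking $x=e$ gives $|c_1|=|c_2|$. We have $l(c_1)=\Phi_a(e)$, and $l(c_2)=s(T(e))$ because $\Phi_e(a^{1/2}e)$ is invertible in its corner. The polar decompositions yield $v$ with $c_1=vc_2$, $v^*v=l(c_2)$ and $vv^*=l(c_1)$. Cancelling $c_2^*$ and $c_2$ in \eqref{eq:c12}, we obtain $v^*\Phi_a(x)v=\Phi_e(x)$.
\end{proof}

The following is the main result of this section. Every $y\in E$ belongs to $a^{1/2}\cM_1a^{1/2}$ for $a=|\re y|+|\im y|$, so part (ii) describes $T$ on the whole of $E$.

\begin{theorem}\label{thm:into}
Let $\|\cdot\|_F$ be strictly and absolutely monotone, and let $T:E\to F$ be an order-preserving isometry.
\begin{enumerate}
\item[(i)] For every $a\in\cF(\tau_1)_+$, the map $\Phi_a$ in \eqref{eq:Phi} is a normal Jordan $*$-monomorphism. In particular, $T(x)=T(e)^{1/2}\Phi_e(x)T(e)^{1/2}$ on $e\cM_1e$, with $\Phi_e$ a normal Jordan $*$-monomorphism, for every $\tau_1$-finite projection $e$.
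\item[(ii)] If $\|\cdot\|_E$ is order continuous or Fatou, then $\Phi_a$ is a normal Jordan $*$-monomorphism for every $a\in E_+$.
\item[(iii)] If $\cM_1$ is $\sigma$-finite, then there is a normal Jordan $*$-monomorphism of $\cM_1$ into $\cM_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both (i) and (ii), $\Phi_a$ is injective, and it is normal by Proposition \ref{prop:normal}. The projections $e_n=e^a(1/n,n)$ increase to $s(a)$. By Lemma \ref{lem:proj}, $\Phi_a$ is a Jordan $*$-homomorphism on each $e_n\cM_1e_n$. Now apply Lemma \ref{lem:glue}.

For (iii), choose $\tau_1$-finite projections $e_n\uparrow\one$ and put $f_n=s(T(e_n))$. Lemma \ref{lem:proj}(ii) gives $v_n$ with $v_n^*v_n=f_n$, $v_nv_n^*\le f_{n+1}$ and $\Phi_{e_{n+1}}=v_n\Phi_{e_n}(\cdot)v_n^*$ on $e_n\cM_1e_n$. It suffices to find $w_n\in\cM_2$ with
\[
w_n^*w_n=f_n,\qquad w_{n+1}v_n=w_n,
\]
for then Lemma \ref{lem:glue} applies to the maps $w_n\Phi_{e_n}(\cdot)w_n^*$. We may treat the finite and the properly infinite summands of $\cM_2$ separately. In the finite case there are unitaries $u_n$ with $u_nf_n=v_n$, and we put $w_n=u_1^*\cdots u_{n-1}^*f_n$. In the properly infinite case we choose isometries $t_n\in\cM_2$ with mutually orthogonal ranges, and put $w_1=t_1f_1$ and $w_{n+1}=w_nv_n^*+t_{n+1}(f_{n+1}-v_nv_n^*)$.
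\end{proof}

We do not know whether $\sigma$-finiteness can be omitted in (iii). It is not needed in the following extension of \cite[Corollary 4.9]{HSZ}, in which $E$ is arbitrary.

\begin{corollary}\label{cor:into}
Assume either that $F\subset\cM_2^\Delta$ has an SLM $\Delta$-norm, or that $\|\cdot\|_F$ is a strictly monotone norm. For every order-preserving isometry $T:E\to F$ there are a normal Jordan $*$-monomorphism $J:\cM_1\to\cM_2$ and a positive self-adjoint operator $B$ affiliated with $\cM_2$ such that $T(x)=BJ(x)$ for all $x\in\cF(\tau_1)$. If $\|\cdot\|_E$ is order continuous or Fatou, then such a formula holds on $E\cap\cM_1$.
\end{corollary}

\begin{proof}
The map $T$ preserves disjointness, by \cite[Proposition 4.8]{HSZ} in the first case and by \cite[Theorem 1.3]{FHKX} in the second. By \cite[Theorem 3.6]{HSZ}, an injective normal positive disjointness preserving map between symmetrically $\Delta$-normed spaces has the stated form on the bounded elements of its domain. In view of Remark \ref{rem:SLM} and Proposition \ref{prop:normal}, this applies to the restriction of $T$ to $(\cF(\tau_1),\|\cdot\|_E)$ and, under the additional assumption, to $T$ itself.
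\end{proof}

\section{Order-preserving isometries onto $\Delta$-normed spaces}\label{s:onto}

In this section $E$ and $F$ are arbitrary, and $T:E\to F$ is a surjective order-preserving isometry. Since $T$ is injective and preserves adjoints, $T(x)\ge0$ implies $x=x^*$. Our task is to show that it implies $x\ge0$.

For $\delta>0$, the set $\{x\in E:\|x\|_E<\delta\}$ is balanced and absorbing. Hence the Minkowski functional $\rho_\delta$ of its convex hull is a seminorm. Put
\[
R(E)=\{x\in E:\rho_\delta(x)=0\text{ for all }\delta>0\},
\]
and use the same notation for $F$. A linear map which does not increase the $\Delta$-norm does not increase $\rho_\delta$. In particular, $\rho_\delta(uxv)\le\rho_\delta(x)$ for contractions $u,v$. It follows that $R(E)$ is a sub-bimodule, that $\rho_\delta(x)=\rho_\delta(|x|)$ and, by \eqref{eq:douglas}, that $\rho_\delta$ is monotone on $E_+$. For the same reason,
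\[
\rho_\delta(T(x))=\rho_\delta(x),\qquad T(R(E))=R(F).
\]

The first lemma is Abramovich's iteration \cite{A} (see also \cite[Lemma 5.1]{HSZ}), applied to $\rho_\delta$.

\begin{lemma}\label{lem:abr}
If $T(x)\ge0$, then $x_-\in R(E)$.
\end{lemma}

\begin{proof}
Suppose that $-a\le y\le a$ in $F$. With $q=e^y[0,\infty)$ and $u=2q-\one$, we have
\[
|y|\le qaq+(\one-q)a(\one-q)=\tfrac12(a+uau).
\]
Hence $\rho_\delta(y)\le\rho_\delta(a)$. Now put $b_1=T(x_+)$ and $b_2=T(x_-)$. Since $b_1\ge b_2\ge0$, for $t\ge0$ we have
\[
-(b_1+tb_2)\le b_1-(t+2)b_2\le b_1+tb_2 .
\]
Therefore
\[
\rho_\delta(x_++(t+2)x_-)=\rho_\delta(x_+-(t+2)x_-)\le\rho_\delta(x_++tx_-).
\]
By induction, $2n\rho_\delta(x_-)\le\rho_\delta(x_++2nx_-)\le\rho_\delta(x_+)$ for all $n$, so $\rho_\delta(x_-)=0$.
\end{proof}

Let $\one-z$ be the supremum of the minimal projections of $\cM_1$. Then $z$ is central and $z\cM_1$ is atomless.

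\begin{lemma}\label{lem:atoms}
If $0\le x\in R(E)$, then $s(x)\le z$.
\end{lemma}

\begin{proof}
A minimal projection $q$ has finite trace, so $q\in E$. Define a linear functional $\phi$ on $E$ by $qyq=\phi(y)q$. If $|\phi(y)|\ge1$, then $\|y\|_E\ge\|qyq\|_E\ge\|q\|_E$. Hence $|\phi|\le\rho_\delta$ for $\delta=\|q\|_E$. Thus $qxq=0$, and so $xq=0$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:key}
There is $\delta>0$ such that $T(x)\ge0$ and $\|x\|_E<\delta$ imply $x\ge-2\cdot\one$.
\end{lemma}

\begin{proof}
If $z=0$, then any $\delta$ will do, by the two preceding lemmas. Otherwise, fix a nonzero $\tau_1$-finite projection $e\le z$ and put $\delta=\|e\|_E$. Suppose that $T(x)\ge0$ and $e^{x_-}(2,\infty)\ne0$. We show that $\|x\|_E\ge\delta$.

Choose a nonzero $\tau_1$-finite projection $p\le e^{x_-}(2,\infty)$. Then $2p\le x_-$ and $x_+p=0$, and $p\le z$ by Lemmas \ref{lem:abr} and \ref{lem:atoms}. The projection $r=ze^{x_+}[0,1]-p$ commutes with $x_+$. Since $z\cM_1$ is atomless, there are projections $0=f_0\le f_1\le\dots\le f_n\le r$ with
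\[
\tau_1(f_{j+1}-f_j)\le\tau_1(p),\qquad\tau_1(f_n)=\min\{\tau_1(r),\tau_1(e)\}.
\]
Put $y_j=x_++f_j\in E$. Since $y_j-2p\ge x$, we have $0\le T(y_j-2p)\le T(y_j)$. Since $y_jp=0$, we have $|y_j-2p|=y_j+2p$. Hence
\begin{equation}\label{eq:flip}
\|y_j+2p\|_E=\|T(y_j-2p)\|_F\le\|y_j\|_E,\qquad 0\le j\le n.
\end{equation}

We claim that
\begin{equation}\label{eq:move}
\mu(y_{j+1})\le\mu(y_j+2p),\qquad0\le j<n.
\end{equation}
Indeed, each $y_j$ commutes with $r$, with $y_jr\le2r$ and $y_j(\one-r)=x_+(\one-r)$. So for $\lambda\ge2$, both $d_{y_{j+1}}(\lambda)$ and $d_{y_j+2p}(\lambda)$ equal $d_{x_+}(\lambda)$. For $0<\lambda<2$, inequality \eqref{eq:rank} gives
\[
d_{y_{j+1}}(\lambda)\le d_{y_j}(\lambda)+\tau_1(p)=d_{y_j+2p}(\lambda).
\]
This proves the claim. Combining \eqref{eq:flip} and \eqref{eq:move}, we obtain
\[
\|y_n+2p\|_E\le\|y_n\|_E\le\dots\le\|y_0\|_E\le\|x\|_E.
\]
Finally, $y_n+2p\ge ze^{x_+}(1,\infty)+p+f_n=(z-r)+f_n$. The right-hand side is a projection of trace at least $\min\{\tau_1(z),\tau_1(e)\}=\tau_1(e)$. Hence $\|y_n+2p\|_E\ge\|e\|_E=\delta$.
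\end{proof}

\begin{proposition}\label{prop:rad}
If $0\le b\in R(F)$, then $T^{-1}(b)\ge0$.
\end{proposition}

\begin{proof}
Let $\delta$ be as in Lemma \ref{lem:key} and let $n\ge1$. Since $nb\in R(F)$, it is a finite convex combination $\sum_i\lambda_iy_i$ with $\|y_i\|_F<\delta/(2C_F)$. Then $\|\re y_i\|_F<\delta$ and $nb\le\sum_i\lambda_i|\re y_i|$. By \eqref{eq:douglas}, there is a contraction $k\in\cM_2$ such that
\[
nb=\sum_i\lambda_ib_i,\qquad b_i=k|\re y_i|k^*\ge0,\qquad\|b_i\|_F<\delta.
\]
By Lemma \ref{lem:key}, $T^{-1}(b_i)\ge-2\cdot\one$ for each $i$. Hence $T^{-1}(b)\ge-\frac2n\one$ for every $n$.
\end{proof}

Thus $T$ restricts to an isometric order isomorphism of $R(E)$ onto $R(F)$. We now combine this with Lemma \ref{lem:abr} to obtain the main theorem.

\begin{theorem}\label{thm:onto}
Let $E$ and $F$ be arbitrary symmetrically $\Delta$-normed spaces over semifinite von Neumann algebras $(\cM_1,\tau_1)$ and $(\cM_2,\tau_2)$. Let $T$ be an order-preserving isometry of $E$ onto $F$. Then $T^{-1}$ is order-preserving, and
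\[
T(x)=BJ(x),\qquad x\in E,
\]
for a Jordan $*$-isomorphism $J$ of $\cM_1$ onto $\cM_2$ and an injective positive self-adjoint operator $B$ affiliated with $\cZ(\cM_2)$. The pair $(B,J)$ is unique. In particular, $T$ preserves disjointness.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:iso}, it suffices to prove that $T^{-1}$ is positive. Suppose that $T(x)\ge0$ and $x_-\ne0$. Put $b_1=T(x_+)$ and $b_2=T(x_-)$. Then $b_1\ge b_2\ge0$ and, by Lemma \ref{lem:abr}, $0\ne b_2\in R(F)$.

Choose $\beta>0$ with $e^{b_2}(\beta,\infty)\ne0$, and then $m$ with $d_{b_1}(m)<d_{b_2}(\beta)$. The projection $q=e^{b_2}(\beta,\infty)\wedge e^{b_1}[0,m]$ is nonzero, $qb_1$ is bounded, and
\begin{equation}\label{eq:q}
\beta q\le b_2\le b_1 .
\end{equation}
In particular, $q\in R(F)$. Put $f=q\vee s(qb_1)$. Since $f-q\precsim s(qb_1)\precsim q$, we have $f\in R(F)$. Both $q$ and $qb_1$ lie in $f\cM_2f$.

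By Proposition \ref{prop:rad}, we may apply Proposition \ref{prop:local} to $T^{-1}:R(F)\to R(E)$. Thus
\[
T^{-1}(y)=T^{-1}(f)\Psi(y),\qquad y\in f\cM_2f,
\]
where $\Psi$ is a Jordan $*$-isomorphism onto a corner of $\cM_1$, and this corner commutes with $T^{-1}(f)$. There is a central projection $w$ of $f\cM_2f$ such that $wq\ne0$ and $\Psi$ is either multiplicative or anti-multiplicative on $wf\cM_2f$. Replace $q$ by $wq$. Then \eqref{eq:q} remains true, and $q,qb_1\in wf\cM_2f$. Put
\[
p=\Psi(q)=s(T^{-1}(q)),\qquad v=T^{-1}(qb_1).
\]
By \eqref{eq:q} and Proposition \ref{prop:rad}, $0\le\beta T^{-1}(q)\le x_-$. Hence $px_+=x_+p=0$. Moreover, $pv=v$ in the multiplicative case and $vp=v$ in the anti-multiplicative case.

Define $U(y)=(\one-2p)y$ in the first case and $U(y)=y(\one-2p)$ in the second. Also define $W(y)=T^{-1}((\one-2q)T(y))$. These are linear isometries of $E$, and
\[
U(x_+)=x_+,\qquad U(v)=-v,\qquad W(x_+)=x_+-2v,\qquad W(v)=-v .
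\]
It follows that $(UW)^n(x_+)=x_++2nv$. Therefore $\|2n\alpha v\|_E\le2C_E\|\alpha x_+\|_E$ for all $\alpha>0$ and $n\ge1$. By \eqref{eq:growth}, $v=0$, that is, $qb_1=0$. This contradicts \eqref{eq:q}.
\end{proof}

\begin{corollary}
If there is an order-preserving isometry of $E$ onto $F$, then $\cM_1$ and $\cM_2$ are Jordan $*$-isomorphic. If one of the algebras is a factor, then every such isometry is a positive scalar multiple of a $*$-isomorphism or of a $*$-anti-isomorphism.
\end{corollary}

\begin{proof}
If one algebra is a factor, then so is the other, and $B$ is a scalar. It remains to apply Kadison's decomposition from Section \ref{s:jordan}.
\end{proof}

\section{Order-preserving isometries into $p$-normed spaces}

In this section we show that Theorem \ref{thm:into} and Corollary \ref{cor:into} are sharp in the senses described in the introduction. We equip $\mathbb M_n$ and $\mathbb C^2$ with their standard traces. For $0\ne y\in\mathbb M_n$ with singular values $\mu_1\ge\dots\ge\mu_n$, put $\xi(y)=(\mu_2/\mu_1,\dots,\mu_n/\mu_1)$. This is a point of
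\[
K_n=\{(\xi_2,\dots,\xi_n):1\ge\xi_2\ge\dots\ge\xi_n\ge0\}.
\]
We write $\xi<\xi'$ if $\xi\le\xi'$ coordinatewise and $\xi\ne\xi'$.

\begin{lemma}\label{lem:norm}
Let $u$ and $D\ge0$ be nondecreasing Lipschitz functions on $K_n$. Assume that $\xi<\xi'$ implies $u(\xi)<u(\xi')$, and that it implies $D(\xi)<D(\xi')$ whenever $D(\xi)>0$. Put $\psi=\max\{18D,u_+^2\}-u_-$. Then, for $0<p<1$ and all sufficiently small $\varepsilon>0$,
\begin{equation}\label{eq:norm}
\|y\|=\mu_1(y)\big(1+\varepsilon\psi(\xi(y))\big),\qquad\|0\|=0,
\end{equation}
is a strictly monotone symmetric $p$-norm on $\mathbb M_n$.
\end{lemma}

\begin{proof}
Let $\xi<\xi'$. Both $\max\{18D,u_+^2\}$ and $-u_-$ are nondecreasing. If $u(\xi)<0$, the second function increases strictly from $\xi$ to $\xi'$. If $u(\xi)\ge0$, the first one does, because either its value at $\xi$ is $u(\xi)^2$, or it is $18D(\xi)>0$. Hence $\psi(\xi)<\psi(\xi')$.

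Since $\psi$ is Lipschitz, its homogeneous extension $\theta(\mu)=\mu_1\psi(\mu_2/\mu_1,\dots,\mu_n/\mu_1)$ is Lipschitz on the cone of nonincreasing nonnegative $n$-tuples. Let $L$ be its Lipschitz constant for the supremum norm. Take $\varepsilon$ so small that $\varepsilon L<1$ and $\kappa:=\frac{1+\varepsilon L}{1-\varepsilon L}\le\frac1p$. If $\mu<\mu'$, we can pass from $\mu$ to $\mu'$ by raising first $\mu_1$ and then the other coordinates. Each nontrivial step strictly increases $\mu_1+\varepsilon\theta(\mu)$. Thus \eqref{eq:norm} is symmetric and strictly monotone.

Finally, $|\mu_j(y+y')-\mu_j(y)|\le\mu_1(y')$ and $\|y'\|\ge(1-\varepsilon L)\mu_1(y')$. Hence $\|y+y'\|\le\|y\|+\kappa\|y'\|$. If $t=\|y'\|\le\|y\|=1$, then
\[
\|y+y'\|^p\le(1+\kappa t)^p\le1+p\kappa t\le1+t^p .
\]
By homogeneity, \eqref{eq:norm} is a $p$-norm.
\end{proof}

\begin{theorem}\label{thm:ex}
For every $0<p<1$ there is a symmetric $p$-norm on $E=\mathbb C^2$ with the following properties.
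\begin{enumerate}
\item[(i)] For some strictly monotone, log-monotone (hence absolutely monotone) symmetric $p$-norm on $\mathbb M_4$, there is an order-preserving isometry $T_1:E\to\mathbb M_4$ which does not preserve disjointness. In particular, $T_1$ is not of the form $BJ(\cdot)$ with $B\ge0$ and $J$ a Jordan $*$-homomorphism.
\item[(ii)] For some strictly monotone symmetric $p$-norm on $\mathbb M_9$, there is an order-preserving isometry $T_2:E\to\mathbb M_9$ which is not of the form $c_1J(\cdot)c_2$ for any $c_1,c_2\in\mathbb M_9$ and any Jordan $*$-homomorphism $J:\mathbb C^2\to\mathbb M_9$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ and $Q=\frac12\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$. Define positive maps
\[
T_1(s,t)=s\oplus t\oplus\tfrac12(sP+tQ),\qquad T_2(s,t)=T_1(s,t)\oplus T_1(s,t)\oplus\tfrac12(s+t).
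\]
We choose $u$ and $D$ so that, in both cases, the $p$-norm \eqref{eq:norm} satisfies
\begin{equation}\label{eq:E}
\|T_i(s,t)\|=\max\{|s|,|t|\}+\frac{9\varepsilon}4\,\frac{\min\{|s|,|t|\}^2}{\max\{|s|,|t|\}},\qquad (s,t)\neq0.
\end{equation}
The right-hand side is then a $p$-norm on $\mathbb C^2$. For $\varepsilon\le4/9$ it is a nondecreasing function of the singular values of $(s,t)$, and we take it as $\|\cdot\|_E$. By homogeneity, we may assume that $\max\{|s|,|t|\}=1$. Put $r=\min\{|s|,|t|\}$. To obtain \eqref{eq:E}, it suffices to check that
\begin{equation}\label{eq:check}
D=r^2/8\quad\text{and}\quad0\le u\le3r/2\qquad\text{at the point }\xi(T_i(s,t)).
\end{equation}

(i). Take $u=\xi_2+\xi_3+\xi_4-\frac12$ and $D=\xi_2\xi_3\xi_4$. Let $y=T_1(s,t)$. Since $\det(sP+tQ)=st/2$ and $1-r\le\Tr|sP+tQ|\le1+r$, we have
\begin{equation}\label{eq:y}
\mu_1(y)=1,\qquad|\det y|=r^2/8,\qquad r/2\le\Tr|y|-3/2\le3r/2 .
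\end{equation}
This gives \eqref{eq:check}.

To verify log-monotonicity, note that for every nonzero $x\in\mathbb M_4$ we have $\|x\|=G(\mu_1(x),\Tr|x|,|\det x|)$, where
\begin{gather*}
G(\alpha,\beta,\gamma)=\alpha+\varepsilon\alpha\,g(\beta/\alpha,\gamma/\alpha^4),\\
g(\sigma,\eta)=\max\{18\eta,(\sigma-\tfrac32)_+^2\}-(\sigma-\tfrac32)_- .
\end{gather*}
The function $g$ is nondecreasing and Lipschitz on $[0,4]\times[0,1]$. Hence, on the region $0\le\beta\le4\alpha$, $0\le\gamma\le\alpha^4$, the function $G$ is nondecreasing in $\beta$ and $\gamma$, and $G-\alpha$ is Lipschitz in $\alpha$ with a uniform constant $O(\varepsilon)$. For small $\varepsilon$, it follows that $G$ is nondecreasing on this region (raise $\alpha$ first). The three quantities $\mu_1(x)$, $\Tr|x|$ and $|\det x|$ are monotone with respect to $\prec\prec_{\log}$ (for the second, see \cite[Corollary 2.5]{HSZ}). So the $p$-norm is log-monotone.

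Since $PQ\ne0$, we have $T_1(1,0)T_1(0,1)\ne0$. If $T_1=BJ(\cdot)$ with $B\geq0$, then self-adjointness would force $B$ to commute with the orthogonal projections $J(1,0)$ and $J(0,1)$, and this product would vanish.

(ii). Put $\Pi=\xi_4\xi_6\xi_8$ and
\[
h=\sum_{j=2}^9\xi_j^2-4(\xi_4^2+\xi_6^2+\xi_8^2)+18\Pi-\frac34 .
\]
Take $u=\frac37(\xi_2+\dots+\xi_9-\frac52)$ and
\[
D=\Pi\exp(h/6)=\exp\big(3\Pi-\tfrac18\big)\prod_{j\in\{4,6,8\}}\xi_j\exp(-\xi_j^2/2)\prod_{j\in\{2,3,5,7,9\}}\exp(\xi_j^2/6).
\]
Since $\lambda\mapsto\lambda\exp(-\lambda^2/2)$ is strictly increasing on $[0,1]$, Lemma \ref{lem:norm} applies.

Let $Y=T_2(s,t)$. Its singular values are those of $y$, each taken twice, together with $|s+t|/2\le1$. Hence $\mu_1(Y)=1$ and $\mu_{2j}(Y)=\mu_j(y)$ for $1\le j\le4$. In particular, $\Pi=r^2/8$ at $\xi(Y)$. From \eqref{eq:y} and $1-r\le|s+t|\le1+r$ we get $r/2\le\Tr|Y|-7/2\le7r/2$, so $0\le u\le3r/2$. Direct computation gives
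\[
\Tr|y|^2=\tfrac98(1+r^2)+\tfrac18|s+t|^2,\qquad\Tr|Y|^2=\tfrac94(1+r^2)+\tfrac12|s+t|^2 .
\]
Therefore, at $\xi(Y)$,
\[
h=(\Tr|Y|^2-1)-4(\Tr|y|^2-1)+\tfrac94r^2-\tfrac34=0,
\]
and \eqref{eq:check} follows.

Both $T_2(1,0)$ and $T_2(0,1)$ have rank $5$. If $T_2=c_1J(\cdot)c_2$, then $J(1,0)$ and $J(0,1)$ would be orthogonal projections of rank at least $5$ in $\mathbb M_9$, which is impossible.
\end{proof}

It remains to show that the condition on $E$ in Theorem \ref{thm:into}(ii), and in the last assertions of Proposition \ref{prop:normal} and Corollary \ref{cor:into}, cannot be dropped.

\begin{example}\label{ex:nonnormal}
Let $\cM_1=\ell_\infty$ and $E=\ell_{2,\infty}$. Let $\gamma$ be a Dixmier trace on $\ell_{1,\infty}$ (see \cite{LSZ}). Thus $\gamma$ is a positive linear functional which vanishes on finitely supported sequences, takes the value $1$ at $(1/n)_{n\ge1}$, and satisfies $\gamma(|x|)\le\gamma(|y|)$ whenever $\mu(x)\le\mu(y)$. The Hausdorff completion of $E$ for the lattice seminorm $\gamma(|x|^2)^{1/2}$ is an abstract $L_2$-space. By Kakutani's representation theorem \cite[Theorem 1.b.2]{LT}, there are a direct sum $\Omega$ of finite measure spaces and a positive linear map $V:E\to L_2(\Omega)$ with $\|V(x)\|_2^2=\gamma(|x|^2)$.

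Let $\cM_2=\ell_\infty\oplus L_\infty(\Omega\times(0,\infty))$, and let $F=L_{2,\infty}(\cM_2)\subset\cM_2^\Delta$ carry the norm
\[
\|y\|_F=\sup_{t>0}t^{-1/2}\int_0^t\mu(s;y)\,ds+\int_0^\infty\mu(s;y)\exp(-s)\,ds .
\]
The first summand is log-monotone and the second is SLM \cite[Corollary 2.5 and Theorem 6.4]{HSZ}, so $\|\cdot\|_F$ is SLM. Define $T(x)=x\oplus(V(x)\otimes t^{-1/2})$. Then
\[
d_{T(x)}(\lambda)=d_x(\lambda)+\gamma(|x|^2)\lambda^{-2},\qquad\lambda>0.
\]
Hence $\|x\|_E:=\|T(x)\|_F$ is a symmetric norm on $E$, equivalent to the usual one, and $T$ is an order-preserving isometry.

Let $a=(n^{-1/2})_{n\ge1}$, and let $e_n$ be the indicator of $\{1,\dots,n\}$. Then $T(ae_n)\uparrow a\oplus0\ne T(a)$, so neither $T$ nor $\Phi_a$ is normal. Nor is $T$ of the form $BJ(\cdot)$ on $E$ with $J$ normal, for then $T(ae_n)=T(a)J(e_n)$ would converge to $T(a)J(\one)=T(a)$ locally in measure.
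\end{example}

\end{document}
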